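\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\rad}{\mathsf{rad}\,}
\newcommand{\modu}{\mathsf{mod}\,}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title[$\tau$-tilting finite simply connected algebras]
{A short proof that $\tau$-tilting finite simply connected algebras
are representation-finite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\tau$-tilting finite, bricks, simply connected algebras, gradings.}

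\begin{abstract}
We give a short proof of Wang's theorem that a simply connected algebra is
$\tau$-tilting finite exactly when it is representation-finite. The proof is an
induction on the number of vertices. It quotes only two general facts: the
equivalence of $\tau$-tilting finiteness with brick-finiteness, and the basic
properties of almost split sequences. Critical algebras, Tits forms, coverings and
existence theorems for preprojective components are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field and $A=KQ/I$ is a
finite-dimensional algebra, given by a quiver $Q$ and an admissible ideal $I$.
Modules are finite-dimensional right modules, and $\tau$ is the Auslander-Reiten
translation.

Following Adachi, Iyama and Reiten \cite{AIR}, a module $T$ is $\tau$-tilting if
$\Hom_A(T,\tau T)=0$ and $T$ has as many non-isomorphic indecomposable summands as
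$Q$ has vertices. Demonet, Iyama and Jasso \cite{DIJ} studied the $\tau$-tilting
finite algebras, those with finitely many basic $\tau$-tilting modules up to
isomorphism. Every representation-finite algebra is of this kind. The converse fails
in general, but it holds for gentle algebras \cite{P}, for algebras with a
preprojective component \cite[Remark 2.9]{M} and, by a theorem of Wang \cite{W}, for
simply connected algebras.

\subsection{Motivations}
The proof in \cite{W} rests on Bongartz's criterion \cite{Bo}, which detects
infinite representation type by critical convex subcategories. That criterion is a
deep result, and it carries nearly all of the argument. It also needs care for
algebras that are not strongly simply connected, see Remark \ref{rem-criterion}.

Aihara, Honma, Miyamoto and Wang \cite[Corollary 4.3]{AHMW} treat algebras with the
separation property by another route: such an algebra has a preprojective component
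\cite[IX, Theorem 4.5]{ASS}, so \cite[Remark 2.9]{M} applies. To reach all simply
connected algebras in this way, one must first derive the separation property, for
instance from the homological study of Schurian algebras in \cite{BrG,Bo}. Our aim is
a direct proof that relies on none of these results.

\subsection{Main results}
We prove Wang's theorem in its full generality.

\begin{theorem}[Theorem \ref{thm-main}; {\cite[Theorem 3.4]{W}}]
A simply connected algebra is $\tau$-tilting finite if and only if it is
representation-finite.
\end{theorem}

We use simple connectedness only through one consequence: every integer grading of
the bound quiver is trivial. This property survives the deletion of a source $a$.
Indeed, a grading of the smaller quiver that failed to extend would deform a summand
of $\rad P_a$ into infinitely many bricks. Induction then shows that no infinite chain
of non-zero non-isomorphisms between indecomposables ends in $P_a$. As every
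indecomposable projective precedes some such $P_a$, only sources have to be examined.
Almost split sequences then carry the property to all indecomposables, which are
therefore bricks. The same proof gives a little more.

\begin{theorem}[Corollary \ref{cor-directed}]
Let $A=KQ/I$ be connected, triangular and $\tau$-tilting finite. If
$\Hom(\Pi_1(Q,I),\mathbb{Z})=0$ for this one presentation, then $A$ is
representation-directed.
\end{theorem}

The individual steps have classical models, and our contribution is to combine them
so that each takes only a few lines. The induction follows the pattern of the
construction of preprojective components in \cite{BLS,Bo,ASS}. Lemma
\ref{lem-thin} adapts Jans's argument for non-distributive algebras \cite{J}. The
twisting in Lemma \ref{lem-source} is a familiar test for gradability, compare
\cite{GG}. The closest precedent for that lemma is the work of Castonguay and de la
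Pe\~na \cite{CP}, who obtain separation from the assumption that the summands of the
radicals of projectives lift to coverings; see also \cite{BrG,AP}, and \cite{PPW} for
liftings over $\tau$-tilting finite algebras. Lemma \ref{lem-projective} is a variant
of the criterion of Happel and Ringel for a projective module to be directing
\cite{HR}. Lemma \ref{lem-knitting} combines knitting with Auslander's argument on
finite components \cite[IV, Theorem 5.4]{ASS}. All four lemmas are proved here in
full.

Section 2 contains the definitions and the two quoted facts. Section 3 contains the
proof. Section 4 discusses an example that is simply connected but not strongly simply
connected.

\section{Preliminaries}

Paths are composed from left to right, and $P_x:=e_xA$ is the indecomposable
projective module at a vertex $x$. The algebra $A$ is \emph{triangular} if $Q$ has no
oriented cycles. We allow $Q$ to be disconnected, as this happens in the induction.

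A \emph{walk} is a composable sequence of arrows $\alpha$ and formal inverses
$\alpha^-$. Paths are \emph{parallel} if they have the same source and the same
target. A linear combination $\sum_{i=1}^n\lambda_i\omega_i\in I$ of distinct parallel
paths is a \emph{minimal relation} if $n\geqslant2$ and no non-empty proper subsum
lies in $I$. \emph{Homotopy} is the smallest equivalence relation on walks that is
compatible with composition, makes $\alpha\alpha^-$ and $\alpha^-\alpha$ trivial, and
identifies the paths occurring in a minimal relation. For connected $Q$, the homotopy
classes of closed walks at any fixed vertex form the fundamental group $\Pi_1(Q,I)$.

\begin{definition}[{\cite[1.2]{AS}}]
A connected triangular algebra is \emph{simply connected} if $\Pi_1(Q,I)$ is trivial
for each of its presentations $KQ/I$.
\end{definition}

\subsection{Gradings}
A function $d\colon Q_1\to\mathbb{Z}$ on the arrows extends additively to walks, with
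$d(\alpha^-)=-d(\alpha)$. We call $d(w)$ the degree of $w$.

\begin{definition}
The function $d$ is a \emph{grading} of $(Q,I)$ if any two parallel paths that do not
lie in $I$ have the same degree. A grading is \emph{trivial} if every closed walk has
degree $0$.
\end{definition}

\begin{lemma}\label{lem-grading}
If $Q$ is connected and $\Hom(\Pi_1(Q,I),\mathbb{Z})=0$, then every grading of $(Q,I)$
is trivial.
\end{lemma}
\begin{proof}
The paths in a minimal relation are parallel, and none of them lies in $I$. Hence, a
grading is constant on homotopy classes. At each base point it induces a homomorphism
$\Pi_1(Q,I)\to\mathbb{Z}$, which must be zero.
\end{proof}

\subsection{Bricks and almost split sequences}
A \emph{brick} is a module with endomorphism algebra $K$, and $A$ is
\emph{brick-finite} if it has finitely many bricks up to isomorphism. The next two
statements hold for every finite-dimensional algebra. They are the only results quoted
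in the proof of the main theorem.

\begin{proposition}[{\cite[Theorem 4.2]{DIJ}}]\label{prop-DIJ}
An algebra is $\tau$-tilting finite if and only if it is brick-finite.
\end{proposition}

\begin{proposition}[{Auslander-Reiten, see \cite[Chapter IV]{ASS}}]\label{prop-AR}
Let $X$ be indecomposable.
\begin{enumerate}
\item There is a left minimal almost split map $X\to E$. Every non-isomorphism from
$X$ to an indecomposable factors through it, and $X$ has an irreducible map to each
indecomposable summand of $E$.
\item If $X$ is not projective, there is an almost split sequence
$0\to\tau X\to E\to X\to0$, with $\tau X$ indecomposable. Every non-isomorphism from
an indecomposable to $X$ factors through $E\to X$. An indecomposable $Y$ is a summand
of $E$ if and only if there is an irreducible map $Y\to X$, if and only if there is an
irreducible map $\tau X\to Y$.
\end{enumerate}
\end{proposition}

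We identify isomorphic modules. For indecomposables $X$ and $Y$, we write $Y\prec X$
if there is a non-zero non-isomorphism $Y\to X$, for example an irreducible map. Let
$\leq$ be the reflexive and transitive closure of $\prec$. Thus, $\Hom_A(Y,X)\neq0$
implies $Y\leq X$.

\begin{definition}
Let $\W(A)$ be the set of indecomposable $A$-modules $X$ for which there is no
infinite chain $\cdots\prec X_2\prec X_1\prec X$.
\end{definition}

Two properties follow at once from the definition.
\begin{enumerate}
\item[(W1)] $X\in\W(A)$ if and only if every $Y\prec X$ lies in $\W(A)$. In
particular, $Y\leq X\in\W(A)$ implies $Y\in\W(A)$.
\item[(W2)] A module $X\in\W(A)$ lies on no cycle $X\prec\cdots\prec X$, because a
cycle can be repeated indefinitely. Hence, $X$ is a brick, and $\leq$ is a partial
order on $\W(A)$. If $A$ is brick-finite, this poset is finite.
\end{enumerate}

\section{Simply connected algebras}

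In the four lemmas of this section, $A=KQ/I$ is triangular and brick-finite.

\begin{lemma}\label{lem-thin}
We have $\dim_K e_xAe_y\leqslant1$ for all vertices $x$ and $y$.
\end{lemma}
\begin{proof}
Since $e_xAe_x=K$, we may assume $x\neq y$. For a subspace $U\subseteq e_xAe_y$, put
$X_U:=P_x/UA$. This module is generated by the one-dimensional space $X_Ue_x$, so it
is a brick. Its annihilator meets $e_xAe_y$ in $UAe_y=U$, so distinct subspaces give
non-isomorphic bricks. Thus, $e_xAe_y$ has finitely many subspaces. As $K$ is
infinite, its dimension is at most one.
\end{proof}

For the next two lemmas, suppose that $Q$ has at least two vertices and fix a source
$a$. Let $Q'$ be obtained from $Q$ by deleting $a$, and put
\[
I':=I\cap KQ',\qquad B:=KQ'/I'\simeq A/Ae_aA .
\]
The $B$-modules are the $A$-modules $X$ with $Xe_a=0$, so $B$ is again triangular and
brick-finite. We decompose the $B$-module $M:=\rad P_a$ into indecomposables,
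\[
M=M_1\oplus\cdots\oplus M_r\qquad(r\geqslant0).
\]
Note that the support of an indecomposable $B$-module lies in a single connected
component of $Q'$.

\begin{lemma}\label{lem-source}
Assume that every grading of $(Q,I)$ is trivial. Then,
\begin{enumerate}
\item every grading of $(Q',I')$ is trivial;
\item $M_1,\dots,M_r$ are supported on pairwise distinct components of $Q'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q^{(i)}$ be the subquiver of $Q'$ formed by the vertices $x$ with $M_ie_x\neq0$
and the arrows $\alpha$ with $M_i\alpha\neq0$. By Lemma \ref{lem-thin}, each $Me_x$
has dimension at most one, so these subquivers are pairwise disjoint. Moreover, an
endomorphism of $M_i$ acts by a scalar on each $M_ie_x$, and its eigenspaces decompose
$M_i$. Hence, $M_i$ is a brick.

Let $d$ be a grading of $(Q',I')$. We first show that $d(w)=0$ for every closed walk
$w$ in $Q^{(i)}$. For $\lambda\in K^\times$, define a representation $M_i^\lambda$ of
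$Q'$ by multiplying the action of each arrow $\alpha$ on $M_i$ by
$\lambda^{d(\alpha)}$. In a linear combination of parallel paths, those in $I'$ still
act as zero, and all the others are rescaled by the same power of $\lambda$. Therefore,
$M_i^\lambda$ is a $B$-module. It has the same endomorphisms as $M_i$, so it is a
brick. An isomorphism $M_i^\lambda\to M_i^\mu$ consists of non-zero scalars $c_x$ with
\[
c_y/c_x=(\mu/\lambda)^{d(\alpha)}
\quad\text{for every arrow }\alpha\colon x\to y\text{ of }Q^{(i)}.
\]
Multiplying along $w$ gives $(\mu/\lambda)^{d(w)}=1$. If $d(w)\neq0$, each isomorphism
class contains $M_i^\lambda$ for only finitely many $\lambda$, which contradicts
brick-finiteness.

Consequently, there is an integer-valued function $g$ on the vertices of
$\bigcup_iQ^{(i)}$ such that $d(\alpha)=g(y)-g(x)$ for each arrow
$\alpha\colon x\to y$ of $\bigcup_iQ^{(i)}$. Take any such $g$. An arrow
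$\beta\colon a\to x$ is a non-zero element of $Me_x$, so it lies in some $M_i$, and we
may extend $d$ to $Q$ by $d(\beta):=g(x)$. If a path $\beta\alpha_1\cdots\alpha_m$
from $a$ to $y$ is not in $I$, then all $\beta\alpha_1\cdots\alpha_k$ are non-zero
elements of this $M_i$. So the path stays in $Q^{(i)}$ after its first arrow, and its
degree is $g(y)$. Paths that do not start at $a$ lie in $Q'$. Hence, the extension is
a grading of $(Q,I)$. It is trivial by assumption, and this proves (1).

For (2), apply this construction with $d=0$ and with $g=i$ on $Q^{(i)}$. Some path
from $a$ to $Q^{(i)}$ is not in $I$, and we have just seen that its first arrow
$\beta_i$ ends in $Q^{(i)}$. If a walk $w$ in $Q'$ joins the targets of $\beta_i$ and
$\beta_j$, then the closed walk $\beta_iw\beta_j^-$ has degree $i-j$. Thus, $i=j$.
\end{proof}

\begin{lemma}\label{lem-projective}
Assume that $M_1,\dots,M_r$ are supported on pairwise distinct components of $Q'$, and
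that $\W(B)$ contains all indecomposable $B$-modules. Then, $P_a\in\W(A)$.
\end{lemma}
\begin{proof}
Let $\mathcal{D}$ be the set of indecomposable $B$-modules $X$ such that $X\leq M_i$
in $\modu B$ for some $i$. We claim that an indecomposable $A$-module $Y$ with a
non-zero map $f\colon Y\to X$ to some $X\in\mathcal{D}$ is a $B$-module, and hence
lies in $\mathcal{D}$.

Since $a$ is a source, $Y':=Y(1-e_a)$ is a submodule of $Y$ and a $B$-module. As $f$
vanishes on $Ye_a$, we can write $Y'=Z\oplus Z'$ with $Z$ indecomposable and
$f|_Z\neq0$. It suffices to show that $Z$ is a direct summand of $Y$, for then $Y=Z$.
\begin{itemize}
\item Suppose that $\Hom_B(M,Z)=0$. For each $y\in Ye_a$, the homomorphism $M\to Y'$,
$m\mapsto ym$, has its image in $Z'$. So $Ye_a+Z'$ is a submodule of $Y$ complementary
to $Z$.
\item Suppose that $\Hom_B(M_j,Z)\neq0$ for some $j$. Then,
$M_j\leq Z\leq X\leq M_i$ in $\modu B$ for some $i$. All modules along such a chain
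are supported on the same component of $Q'$, so $j=i$. By (W2) for $B$, the map $f|_Z$
is an isomorphism. Thus, $(f|_Z)^{-1}f$ is a retraction of $Y$ onto $Z$.
\end{itemize}
This proves the claim.

Now, suppose that $\cdots\prec X_2\prec X_1\prec P_a$ is an infinite chain in
$\modu A$. A non-isomorphism $X_1\to P_a$ is not surjective, so its image lies in $M$.
Hence, $X_1$ has a non-zero map to some $M_i$. By the claim, all $X_k$ lie in
$\mathcal{D}$. This contradicts $X_1\in\W(B)$.
\end{proof}

\begin{lemma}\label{lem-knitting}
If $\W(A)$ contains all indecomposable projective $A$-modules, then it contains all
indecomposable $A$-modules.
\end{lemma}
\begin{proof}
We first show that $X\in\W(A)$ whenever $X$ is indecomposable and there is an
irreducible map $Z\to X$ with $Z\in\W(A)$. We use induction on $Z$ in the finite poset
$\W(A)$. We may assume that $X$ is not projective. Let $0\to\tau X\to E\to X\to0$ be
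the almost split sequence. Since $Z$ is a summand of $E$, we have $\tau X\prec Z$. The
induction hypothesis for $\tau X$ puts all indecomposable summands of $E$ in $\W(A)$.
Every $Y\prec X$ has a non-zero map to one of them, so $X\in\W(A)$ by (W1).

Let $N$ be any indecomposable module. It receives a non-zero map from an
indecomposable projective. So we can choose $Z$ maximal among the modules in $\W(A)$
with a non-zero map $f\colon Z\to N$. If $f$ is not an isomorphism, it factors through
the left minimal almost split map $Z\to E$, and $\Hom_A(X,N)\neq0$ for some
indecomposable summand $X$ of $E$. Then, $Z\prec X$, and $X\in\W(A)$ by the first
paragraph. This contradicts maximality. Hence, $N\simeq Z\in\W(A)$.
\end{proof}

We can now carry out the induction.

\begin{proposition}\label{prop-induction}
Let $A=KQ/I$ be triangular and brick-finite, and assume that every grading of $(Q,I)$
is trivial. Then, $\W(A)$ contains all indecomposable $A$-modules. In particular, $A$
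is representation-finite.
\end{proposition}
\begin{proof}
We use induction on the number of vertices, the case $A=K$ being clear. Let $a$ be any
source. By Lemma \ref{lem-source} (1), the induction hypothesis applies to
$B=A/Ae_aA$. Then, Lemma \ref{lem-source} (2) and Lemma \ref{lem-projective} give
$P_a\in\W(A)$.

Every vertex $x$ is the end of a path starting at some source $a$. Each arrow
$y\to z$ gives a non-zero map $P_z\to P_y$, so $P_x\leq P_a$, and $P_x\in\W(A)$ by
(W1). By Lemma \ref{lem-knitting}, every indecomposable lies in $\W(A)$, which is
finite by (W2).
\end{proof}

\begin{theorem}\label{thm-main}
A simply connected algebra is $\tau$-tilting finite if and only if it is
representation-finite.
\end{theorem}
\begin{proof}
A representation-finite algebra has only finitely many basic modules, so it is
$\tau$-tilting finite. Conversely, let $A=KQ/I$ be simply connected and $\tau$-tilting
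finite. It is brick-finite by Proposition \ref{prop-DIJ}, and every grading of $(Q,I)$
is trivial by Lemma \ref{lem-grading}. Proposition \ref{prop-induction} applies.
\end{proof}

An algebra is \emph{representation-directed} if it is representation-finite and no
indecomposable lies on a cycle $X\prec\cdots\prec X$.

\begin{corollary}\label{cor-directed}
Let $A=KQ/I$ be connected, triangular and $\tau$-tilting finite. If
$\Hom(\Pi_1(Q,I),\mathbb{Z})=0$, then $A$ is representation-directed.
\end{corollary}
\begin{proof}
The proof of Theorem \ref{thm-main} uses only these hypotheses, and (W2) excludes
cycles.
\end{proof}

\section{An example}

The following algebra shows where brick-finiteness enters Lemma \ref{lem-source}.

\begin{example}\label{ex-crown}
Let $A$ be given by the quiver
\[
\xymatrix@C=1.3cm@R=0.25cm{
&2\ar[r]\ar[ddr]&4\\
1\ar[ur]\ar[dr]&&\\
&3\ar[r]\ar[uur]&5}
\]
with the two paths from $1$ to $4$ identified, and likewise the two paths from $1$ to
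$5$. This algebra is simply connected but not strongly simply connected
\cite[Example 2.3 (4)]{W}. Deleting the source $1$ leaves a path algebra $B$ of type
$\widetilde{\mathbb{A}}_3$. It has a non-trivial grading, in which $2\to4$ has degree
$1$ and the other arrows have degree $0$. The module $M=\rad P_1$ has $K$ at each of
the four vertices and the identity on each arrow. Its twists $M^\lambda$, for
$\lambda\in K^\times$, are pairwise non-isomorphic bricks. So $A$ is $\tau$-tilting
infinite, and the conclusion of Lemma \ref{lem-source} (1) fails for it.
\end{example}

\begin{remark}\label{rem-criterion}
In \cite[Proposition 2.8 (1)]{W}, Bongartz's criterion is quoted as saying that a
simply connected algebra is representation-finite unless it has a convex subcategory
that is concealed of type $\widetilde{\mathbb{D}}_n$, $\widetilde{\mathbb{E}}_6$,
$\widetilde{\mathbb{E}}_7$ or $\widetilde{\mathbb{E}}_8$. In this generality, a further
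hypothesis is needed. Such a concealed algebra has at least five vertices, and its
quotient by the ideal generated by any non-zero idempotent is representation-finite
\cite{HV}. In Example \ref{ex-crown}, the only candidate is $A$ itself, and it is
excluded because $A/Ae_1A=B$ is representation-infinite. So $A$ is simply connected
and representation-infinite, with no convex subcategory of these types. The proof in
Section 3 does not use the criterion, and it confirms the theorem exactly as stated in
\cite{W}.
\end{remark}

\end{document}
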